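\documentclass[a4paper,11pt]{amsart}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Rigidity for a $p$-system of mixed type]
{A short proof of rigidity for a $p$-system of mixed type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bialy and Mironov that global
smooth space-periodic solutions of Ericksen's elliptic-hyperbolic
system are constant. Both the half-cylinder and the whole cylinder
are treated by one pointwise inequality, which holds in the
hyperbolic region of every solution existing for all later times.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the $p$-system
\begin{equation}\label{sys}
 u_t=-v_x,\qquad v_t=(\sigma(u))_x,
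\end{equation}
where $\sigma\in C^2(\mathbf R)$ and
$x\in\mathbf S^1=\mathbf R/\mathbf Z$. It is hyperbolic where
$\sigma'(u)<0$ and elliptic where $\sigma'(u)>0$.

For $\sigma=u^2/2$ the system says that $\frac13p^3+up+v$ is an
integral of the Hamiltonian $\frac12p^2+u(t,x)$, as Kozlov observed
\cite{K}. A cubic-like $\sigma$ occurs in Ericksen's model of an
elastic bar \cite{E}. These examples lead to the two classes
considered in \cite{BM}.

\smallskip
I. \emph{Quadratic-like type.} Here $\sigma''>0$, and $\sigma$ has a
minimum at a point $\alpha$. In this case we put $\beta=+\infty$.

\smallskip
II. \emph{Cubic-like type.} Here there are $\alpha<\beta$ such that
$\sigma'>0$ on $(\alpha,\beta)$ and $\sigma'<0$ outside
$[\alpha,\beta]$, while $\sigma''>0$ on $(-\infty,\alpha]$ and
$\sigma''<0$ on $[\beta,+\infty)$.

\smallskip
We reprove the following two theorems, due to Bialy \cite{B} for
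type I and to Bialy and Mironov \cite{BM} for type II. In both of
them $u$ and $v$ are periodic in $x$, and neither is assumed to be
bounded.

\begin{theorem}\label{main1}
Let $\sigma$ be of type I or II, and let $(u,v)$ be a $C^2$-solution
of \eqref{sys} on $[t_0,+\infty)\times\mathbf S^1$. If
$\sigma'(u(t_0,x))<0$ for all $x$, then $(u,v)$ is constant.
\end{theorem}

\begin{theorem}\label{main2}
Let $\sigma$ be of type I or II. Every $C^2$-solution of \eqref{sys}
on $\mathbf R\times\mathbf S^1$ is constant.
\end{theorem}

The other two results of \cite{BM} do not assume periodicity of $v$.
They are contained in the next statement.

\begin{theorem}\label{bounded}
Let $\sigma$ be of type I or II, and let $(u,v)$ be a $C^2$-solution
of \eqref{sys} on $\mathbf R^2$. If $u$ is bounded and $1$-periodic
in $x$, in particular if it is $1$-periodic in both variables, then
$(u,v)$ is constant.
\end{theorem}

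We add three comments on the proof and its sources.

1. The difficulty is that a characteristic may run into the boundary
of the hyperbolic region, and that $u$ may be unbounded along it. In
\cite{BM} this is handled by estimating a singular integral at the
boundary, dividing a characteristic into accessible and inaccessible
points, and sorting characteristics into four classes. Each main
theorem then needs its own analysis of cases and of simple waves.

2. We replace these steps by the inequality
\[
 u_t\ge\sqrt{-\sigma'(u)}\,|u_x|\qquad\text{wherever }u<\alpha,
\]
which we prove for every solution on a half-cylinder, even with
initial data of mixed type. Integration in $x$ gives Theorem
\ref{main1}, and reversal of time gives the hyperbolic part of
Theorem \ref{main2}. Two observations make the proof short. Lax's
variables are monotone along characteristics and vanish on the
boundary, so no estimate is needed there. Moreover, the logarithm of
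the characteristic speed obeys an equation with the same coefficient
as Lax's Riccati equation, and this forces $u$ to have a limit along
every compressive characteristic.

3. The Riccati equations are due to Lax \cite{L}. The idea of
comparing Riemann invariants at repeated crossings of two
characteristics comes from \cite{B,BM}. So does the convexity
argument of Section \ref{ell}, where we only choose a function that
serves both types. One-sided bounds for Lax's variables were used by
Chen, Pan and Zhu \cite[Section 2.3]{CPZ} to control the density in
the strictly hyperbolic system of gas dynamics. Everything we need
from these works is proved below.

\smallskip
Section \ref{red} deduces Theorem \ref{bounded} from Theorem
\ref{main2}. Sections \ref{pre} and \ref{key} establish the
inequality, Section \ref{hyp} applies it, and Section \ref{ell} deals
with solutions having no hyperbolic points.

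\section{Reduction of Theorem \ref{bounded} to Theorem \ref{main2}}
\label{red}

By \eqref{sys} and the periodicity of $u$, the difference
$v(t,x+1)-v(t,x)$ has zero gradient, so it is a constant $C$. Then
$\frac{d}{dt}\int_0^1u\,dx=-C$. Since $u$ is bounded, $C=0$, and
Theorem \ref{main2} applies. \qed

\section{Preliminaries on the hyperbolic region}\label{pre}

For type II, the substitution of $(-u,-v)$ for $(u,v)$ and of
$-\sigma(-s)$ for $\sigma(s)$ preserves the system and the type, and
exchanges the regions $\{u<\alpha\}$ and $\{u>\beta\}$. It therefore
suffices to study
\[
 U=\{(t,x):u(t,x)<\alpha\}.
\]
For $u\le\alpha$ put
\[
 \lambda(u)=\sqrt{-\sigma'(u)},\qquad q(u)=\int_u^\alpha\lambda(s)\,ds.
\]
Both functions are strictly decreasing and vanish at $\alpha$. On $U$
define, with the upper sign for the index $1$,
\[
 L_{1,2}=\partial_t\pm\lambda\partial_x,\qquad r_{1,2}=v\mp q(u),\qquad
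 z_{1,2}=\sqrt\lambda\,(v_x\pm\lambda u_x).
\]
An \emph{$i$-characteristic} is a maximal integral curve in $U$ of
the $C^1$ vector field $L_i$, parametrized by $t$. Since
$L_ir_i=(v_t+\lambda^2u_x)\pm\lambda(u_t+v_x)=0$, the Riemann
invariant $r_i$ is constant along it. The two invariants determine
$u$, because $r_2-r_1=2q(u)$.

Write $s_i=(r_i)_x=z_i/\sqrt\lambda$. The first equation of
\eqref{sys} gives $L_1u=-s_2$, and differentiating $L_1r_1=0$ in $x$
gives $L_1s_1=-\lambda'u_xs_1$. Thus
\[
 L_1\log\lambda=-\frac{\lambda'}{\lambda}\,s_2,\qquad
 L_1s_1=-\frac{\lambda'}{2\lambda}\,(s_1-s_2)s_1.
\]
The terms containing $s_1s_2$ cancel in $L_1(\sqrt\lambda\,s_1)$.
With
\[
 k=k(u)=-\frac{\lambda'}{2\lambda^{3/2}}
 =\frac{\sigma''}{4\lambda^{5/2}}>0
\]
we obtain
\begin{equation}\label{ric}
 L_1z_1=kz_1^2,\qquad L_2z_2=kz_2^2,
\end{equation}
\begin{equation}\label{log}
 L_1\log\lambda=2kz_2,\qquad L_1u=-z_2/\sqrt\lambda.
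\end{equation}
The second equation in \eqref{ric} follows from the first by the
reflection $(x,v)\mapsto(-x,-v)$, which preserves \eqref{sys} and
exchanges $(L_1,z_1)$ with $(L_2,z_2)$.

Finally, put $z_1=z_2=0$ outside $U$. Since $\lambda(\alpha)=0$, the
functions $z_i$ are then continuous on the whole domain of the
solution.

\section{The key lemmas}\label{key}

In this section $(u,v)$ is any $C^2$-solution on
$[t_0,+\infty)\times\mathbf S^1$. Nothing is assumed about the type
of its initial data.

\begin{lemma}\label{l1}
Let $i\in\{1,2\}$.

1) If $z_i(P)>0$, the $i$-characteristic through $P$ exists for all
later times.

2) There is a constant $K\ge0$ such that $z_i\ge-K$ everywhere.
\end{lemma}

\begin{proof}
By \eqref{ric}, $z_i$ is non-decreasing along $i$-characteristics. If
$z_i(P)>0$, the forward characteristic from $P$ stays in the closed
set $\{z_i\ge z_i(P)\}\subset U$. On bounded time intervals it thus
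stays in a compact subset of $U$, so it continues indefinitely.

If $z_i(P)<0$, the backward characteristic stays in the closed set
$\{z_i\le z_i(P)\}\subset U$, and for the same reason it reaches the
circle $t=t_0$. Hence $K=\max_x|z_i(t_0,x)|$ works.
\end{proof}

\begin{lemma}\label{l2}
We have $z_1\le0$ and $z_2\le0$. Equivalently,
\begin{equation}\label{ineq}
 u_t\ge\lambda|u_x|\quad\text{in }U.
\end{equation}
\end{lemma}

\begin{proof}
By the reflection it is enough to treat $z_1$. Suppose that
$z_1(P)>0$, and let $\gamma(t)=(t,x_1(t))$, $\tau\le t<+\infty$, be
the $1$-characteristic starting at $P$.

\smallskip
\emph{Step 1. Along $\gamma$, the function $u$ has a limit
$u_\infty\in[-\infty,\alpha)$.} On $\gamma$ we have $z_1>0$ and
$\frac{d}{dt}(1/z_1)=-k$, so
\begin{equation}\label{int}
 \int_\tau^{\infty}k\,dt\le\frac1{z_1(P)}<\infty.
\end{equation}
By \eqref{log} and the bound $z_2\ge-K$, the function
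$\log\lambda+2K\int_\tau^tk$ is non-decreasing on $\gamma$. Hence
$\lambda$ has a limit in $(0,+\infty]$. The claim follows, since
$\lambda(u)$ is strictly decreasing and $\lambda(\alpha)=0$.

\smallskip
\emph{Step 2. Along $\gamma$, the function $u$ is non-decreasing.}
Otherwise $L_1u<0$ on an arc of $\gamma$, and on this arc we can
choose a point $Q$ with $u(Q)\ne u_\infty$. By \eqref{log},
$z_2(Q)>0$, so the $2$-characteristic $(t,x_2(t))$ through $Q$ also
exists for all later times. Lift $x_1$ and $x_2$ to $\mathbf R$. As
$\dot x_2<0$ and $\dot x_1=\lambda$ has a positive limit,
$x_1-x_2\to+\infty$. Thus $x_1-x_2$ is an integer at some times
$t_n\to+\infty$, and at these times the two curves meet on the
cylinder. Both $r_1$ and $r_2$ then have the same values at
$\gamma(t_n)$ as at $Q$; here the periodicity of $v$ is used.
Therefore $u(\gamma(t_n))=u(Q)\ne u_\infty$ for all $n$, contrary to
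Step 1.

\smallskip
\emph{Step 3.} By Step 2 the limit $u_\infty$ is finite. So
$k\to k(u_\infty)>0$ along $\gamma$, which contradicts \eqref{int}.
\end{proof}

\section{Hyperbolic part of the proof of the main theorems}\label{hyp}

\begin{proof}[Proof of Theorem \ref{main1}]
The initial circle is connected, so we may assume that it lies in
$U$. Let $T\in(t_0,+\infty]$ be maximal with
$[t_0,T)\times\mathbf S^1\subset U$. For $t<T$, inequality
\eqref{ineq} and the identity
$\int_{\mathbf S^1}u_t\,dx=-\int_{\mathbf S^1}v_x\,dx=0$ give
$u_t=u_x=0$. Thus $u$ equals a constant smaller than $\alpha$ for
$t<T$, and $T=+\infty$ by continuity. By \eqref{sys}, $v$ is constant
too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} when there is a hyperbolic point]
We may assume that $U$ contains a point $P$. Since $t_0$ is now
arbitrary, \eqref{ineq} holds throughout $U$. Applied to the solution
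$(u(-t,x),-v(-t,x))$, it also gives $-u_t\ge\lambda|u_x|$. Hence
$u_t=u_x=0$ in $U$. The level set $\{u=u(P)\}$ is then both open and
closed, so $u$ is constant, and so is $v$.
\end{proof}

\section{Elliptic case}\label{ell}

\begin{proof}[End of the proof of Theorem \ref{main2}]
In the remaining case $\alpha\le u\le\beta$ everywhere, so
$\sigma'(u)\ge0$. The function
\[
 E(t)=\int_{\mathbf S^1}e^{-u(t,x)}\,dx
\]
satisfies $0<E\le e^{-\alpha}$. Using $u_{tt}=-(\sigma(u))_{xx}$ and
integrating by parts, we find
\[
 \ddot E=\int_{\mathbf S^1}e^{-u}\left(u_t^2+\sigma'(u)u_x^2\right)dx\ge0.
\]
A bounded convex function on $\mathbf R$ is constant. Hence $u_t=0$
and $\sigma'(u)u_x=0$, so $\sigma(u)$ and $v$ are constant. Since
$\sigma$ is strictly increasing between $\alpha$ and $\beta$, $u$ is
constant as well.
\end{proof}

\begin{remark}
As in \cite{B}, we have taken strict convexity in type I to mean
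$\sigma''>0$. The theorems remain true for every strictly convex
$\sigma\in C^2$ with a minimum, even if $\sigma''$ has zeros. In that
case $k\ge0$ and $\lambda$ is still strictly decreasing, so only
Step 3 of Lemma \ref{l2} has to be replaced.

Suppose that $z_1>0$ on a segment $\{\tau\}\times[a_0,b_0]$ with
$a_0<b_0$. The $1$-characteristics from this segment, lifted to the
plane, exist for all $t\ge\tau$ and do not meet. They fill a strip
$a(t)\le x\le b(t)$ in which $z_1>0$. By Step 2 and \eqref{log},
$(r_2)_x\le0$ in the strip, and $u$ has finite limits $u_a,u_b$ along
its two sides. From $2q(u)=r_2-r_1$ we get
\[
 2q(u_a)-2q(u_b)\ge r_1(\tau,b_0)-r_1(\tau,a_0)>0.
\]
Thus $u_a<u_b$, and $\dot b-\dot a\to\lambda(u_b)-\lambda(u_a)<0$.
This is impossible, since $b(t)>a(t)$ for all $t\ge\tau$.
\end{remark}

\end{document}
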